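\documentclass[aps,amsmath,amssymb,notitlepage,onecolumn,nofootinbib]{revtex4-1}
\usepackage[T1]{fontenc}
\usepackage{amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\Rot}{\mathrm{Rot}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sV}{\mathsf{V}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\title{Universality and Speedup of Linear Quantum Annealing on Rugged Chimera Inputs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
King et al.\ [arXiv:1701.04579] built Ising inputs from ferromagnetic clusters on the Chimera graph and found that a quantum annealer solved them up to 2600 times faster than four classical heuristics. Those inputs are solvable in polynomial time, however. The superpolynomial speedups since proved for the standard annealing algorithm use black-box cost functions, and the known simulation of quantum circuits with a global transverse field uses a non-monotone pulse sequence.

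Here we introduce a class of cluster inputs on the Chimera graph in which small clusters tunnel at preset moments and act as timers for larger ones. We prove that on these inputs a single closed-system forward anneal, with a uniform transverse field and the linear schedule, can execute any quantum circuit. The number of qubits and the annealing time are polynomial, and the fields and couplings are static, lie in $[-1,1]$ and have logarithmically many bits.

We apply this to optimization and to sampling. There are explicit Chimera inputs whose unique ground state the anneal finds with probability $0.99$ in polynomial time, and which no classical algorithm solves in polynomial time unless it can also factor products of two primes. Under the same assumption we separate quantum from classical zero-temperature Boltzmann sampling on inputs whose optimization is easy. The results are asymptotic and concern an ideal annealer.
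\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A quantum annealer accepts fields and couplings on a fixed sparse graph, lowers a uniform transverse field once, and returns a spin configuration. An input class that establishes a speedup for this procedure has to meet two conditions: a) the anneal reaches a ground state quickly, and b) no classical algorithm does, even one that knows how the inputs were made.

King et al.~\cite{King} pursued the first condition with \emph{frustrated cluster loop} (FCL) problems, in which ferromagnetic clusters of eight qubits are joined by weaker couplers. In annealing time, a 2000-qubit D-Wave processor was up to 2600 times faster than the best of simulated annealing (SA), quantum Monte Carlo (QMC), spin vector Monte Carlo (SVMC) and the Hamze--de Freitas--Selby (HFS) algorithm. As those authors point out, FCL problems fail the second condition, since their logical problems are planar and have no fields.

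We make two contributions. We define a class of cluster inputs on which the ideal linear anneal is a universal quantum computer, and we use it to meet both conditions, the second under the assumption that factoring is classically hard.

\subsection{A problem class with built-in timers}

Earlier work has either kept the annealer's input format and given empirical evidence, or given proofs after changing the model.

On the empirical side, Mandr\`a et al.~\cite{MKT} showed that exact matching algorithms remove the advantage on planar benchmarks such as FCL problems. The deceptive cluster loops of Mandr\`a and Katzgraber~\cite{MK} restore a constant-factor advantage without improved scaling. Scaling advantages over particular heuristics have been measured for exact~\cite{AL} and approximate~\cite{ML} optimization. None of these studies bounds all classical algorithms.

On the rigorous side there are two lines of work. The first proves oracle separations~\cite{Somma,GHV,Leng}. Its strongest result for the standard annealing path is due to Zheng~\cite{Zheng}: there are black-box cost functions on $n$ bits that the adiabatic algorithm minimizes in polynomial time and that require $\exp(n^{\Omega(1)})$ classical queries. Such a bound cannot hold for Ising inputs, which are determined by $O(n^2)$ queries. The second line proves universality using more control than a forward anneal offers. Imoto et al.~\cite{Imoto} implement individual gates by raising and lowering fields, and Zheng et al.~\cite{ZLLW} use constant site-dependent transverse fields. Closest to our work, Werner~\cite{Werner}, building on Cesa and Pichler~\cite{CP}, simulates any circuit with static couplings and a global transverse field. There the field follows a precisely timed non-monotone sequence of pulses.

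Our inputs, which we call \emph{timed cluster} (TC) problems, need neither an oracle nor a shaped schedule. Eight-qubit clusters hold the data. Three-qubit clusters pass through narrow avoided crossings at moments set by their static fields, and each flip changes the field felt by one data cluster. A single global sweep thus produces a sequence of local pulses.

Several ingredients are borrowed. The timers use the perturbative crossings studied by Amin and Choi~\cite{AC}. Leng et al.~\cite{Leng} and Zheng~\cite{Zheng} use an adiabatic clock register to generate a time-dependent cost from a linear path, coupling it through the oracle. Ferromagnetic chains serve as logical qubits in the work of Bravyi and Hastings~\cite{BH}. Gates based on neighbor-dependent resonance go back to Lloyd~\cite{Lloyd93}, and Benjamin and Bose~\cite{BB} control always-on interactions by tuning local fields. Moving data to fresh sites after each gate is a device of Oliveira and Terhal~\cite{OT}. What we add is a two-local realization of the clock and the data under one decreasing field, with an error bound for the whole anneal.

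\subsection{Evaluation of the linear anneal}

We prove that the linear anneal reproduces the output distribution of any quantum circuit with polynomial overhead, on an input whose ground states encode the minima of any prescribed quadratic cost function (Theorem~\ref{thm:main}). Consequently every search problem with efficiently checkable solutions that a quantum computer solves in polynomial time becomes a ground-state problem that the anneal solves in polynomial time (Theorem~\ref{thm:opt}). If factoring is classically hard, this is a superpolynomial speedup over every classical solver. To our knowledge it is the first such result for the standard anneal on explicit Ising inputs. We also obtain a separation for sampling ground states (Theorem~\ref{thm:samp}).

Section~\ref{sec:model} fixes the model, and Section~\ref{sec:tc} constructs TC problems. Section~\ref{sec:solvers} describes the classical competition. Sections~\ref{sec:opt} and~\ref{sec:samp} treat optimization and sampling, and Section~\ref{sec:concl} discusses the limits of the results. The appendices contain the analytic estimates.

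\section{The annealing model}\label{sec:model}

\subsection{Ising minimization}

Write $X_j,Y_j,Z_j$ for the Pauli operators of qubit $j$, and $n_j=(1-Z_j)/2$ for its bit value. An \emph{input} on a graph with $N$ vertices is a Hamiltonian
\[
H_P=\sum_j h_jZ_j+\sum_{\text{edges }jk}J_{jk}Z_jZ_k,\qquad h_j,J_{jk}\in[-1,1].
\]
It has \emph{precision} $R$ if all its coefficients are integer multiples of $1/R$. A \emph{cost function} is a polynomial $E$ of degree at most two in bits $y_1,\dots,y_q$, with integer coefficients. The sum of their absolute values is $\|E\|$.

\subsection{Chimera topology}

The graph $C_s$ has $N=8s^2$ qubits in an $s\times s$ array of cells. A cell holds four horizontal and four vertical qubits, and each horizontal qubit is coupled to each vertical one. The $j$th horizontal qubit is also coupled to the $j$th horizontal qubits of the cells to its left and right. Vertical qubits are coupled in the same way to the cells above and below.

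\subsection{The linear anneal}

The \emph{linear anneal} of duration $T$~\cite{KN,Farhi} starts in $\ket{+}^{\otimes N}$, evolves unitarily under
\begin{equation}\label{eq:anneal}
H(t)=-\Gamma\sum_jX_j+(1-\Gamma)H_P,\qquad \Gamma=1-t/T,\quad 0\le t\le T,
\end{equation}
and measures every $Z_j$. We set $\hbar=1$. It is convenient to track the ratio $u=\Gamma/(1-\Gamma)$, which falls from $\infty$ to $0$.

\subsection{Measuring performance}

We use the metrics of King et al.~\cite{King}. The \emph{time to solution} (TTS) is the time per run divided by the probability of returning a ground state. A \emph{valley} is a connected component of the set of ground states under flips of single clusters. The \emph{time to all valleys} (TTAV) is the expected time until repeated runs have visited every valley.

\subsection{Quantum circuits}

A \emph{real circuit} starts in $\ket{0\cdots0}$ and consists of gates
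\[
\Rot(\theta)=\begin{pmatrix}\cos\theta&-\sin\theta\\ \sin\theta&\cos\theta\end{pmatrix},\qquad \theta\in\{\pi/4,2\pi/4,\dots,7\pi/4\},
\]
each with at most one control qubit. This loses no generality, by a standard argument~\cite{RG}. Store the real and imaginary parts of each amplitude in the two states of one extra qubit. A controlled $\Rot(\pi/4)$ on that qubit then acts as $\mathrm{diag}(1,e^{i\pi/4})$ on the control. The Hadamard gate is $\Rot(\pi/4)Z$, and CNOT is a controlled $\Rot(\pi/2)$ combined with gates $\mathrm{diag}(1,\pm i)$. These three gates are universal.

\section{Timed cluster problems}\label{sec:tc}

\subsection{Data clusters and timers}

A \emph{data cluster} is a path of eight qubits and a \emph{timer} is a path of three. Their Ising Hamiltonians are
\begin{equation}\label{eq:clusters}
h_{\rm data}=-\sum_{j=1}^{7}Z_jZ_{j+1},\qquad
h_{\rm timer}=-Z_1Z_2-Z_2Z_3+\tfrac12(Z_1-Z_2)+\beta Z_3,
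\end{equation}
where $\beta>0$ is small. In either cluster the two lowest states are $\ket{\bar0}=\ket{0\cdots0}$ and $\ket{\bar1}=\ket{1\cdots1}$. Let $\Pi$ project onto this \emph{doublet}, and let $X,Z$ be its Pauli operators. The following lemma, proved in Appendix~\ref{app:clusters}, describes the doublet in a weak transverse field.

\begin{lemma}\label{lem:cluster}
There is a constant $u_0>0$ with the following property. For either cluster $h$ and for $|u|,|\beta|\le u_0$, there is a real orthogonal matrix $O$, analytic in $(u,\beta)$ and equal to the identity at $u=0$, such that $O^{T}(h-u\sum_jX_j)O$ commutes with $\Pi$. After subtraction of a scalar, its eigenvalues outside the doublet are at least $3/4$, and on the doublet it equals
\[
-\kappa(u)u^8X\quad\text{(data)},\qquad\qquad bZ-dX\quad\text{(timer)}.
\]
Here $b=\beta-u^2b_2(u^2,\beta)$ and $d=u^3d_3(u^2,\beta)$. The functions $\kappa,b_2,d_3$ are analytic, $\kappa_0=\kappa(0)$ is a positive rational, $b_2(0,0)=4/15$ and $d_3(0,0)=4/3$. For every qubit $j$ of the cluster, $\Pi O^TZ_jO\Pi$ differs from $Z$ by at most a constant times $u^2$.
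\end{lemma}

A timer with $\beta=\frac4{15}u_*^2$ therefore prefers $\ket{\bar0}$ until $u$ falls to about $u_*$, and $\ket{\bar1}$ afterwards.

\subsection{The logical graph}

Fix a real circuit $\cC$ with $q\ge2$ qubits and $L\ge1$ gates. Take a grid of \emph{blocks} $(i,\ell)$ with rows $1\le i\le q$ and columns $1\le\ell\le L+q$. Each block offers a horizontal site $\sH_{i,\ell}$ and a vertical site $\sV_{i,\ell}$. The logical graph has three parts.
\begin{enumerate}
\item \textbf{Wires.} For each $i$, the sites $\sH_{i,1},\dots,\sH_{i,L+q}$ form a path.
\item \textbf{Buses.} If gate $\ell$ has control $j$ and target $i$, the vertical sites of column $\ell$ from row $j$ to row $i$ form a path. We add the edges $\sH_{j,\ell}\sV_{j,\ell}$ and $\sV_{i,\ell}\sH_{i,\ell}$.
\item \textbf{Output columns.} For each $i$, the sites $\sV_{1,L+i},\dots,\sV_{q,L+i}$ form a path. We add the edge $\sH_{i,L+i}\sV_{i,L+i}$.
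\end{enumerate}
The edge from a bus to its target has weight $\omega=2$, and all other edges have weight $\omega=1$. The weighted degree $\deg v$ of a site is at most 4. Let $\nu\le2q(L+q)$ be the number of sites used.

Sites in columns $\ell\le L$ are \emph{work sites}. The others form $q$ disjoint \emph{output trees} of $2q$ sites each. Tree $i$ meets the rest of the graph only in the edge from its root $\sH_{i,L+1}$ to $\sH_{i,L}$. For $y\in\{0,1\}^q$, let $\hat y$ be the assignment with every work site equal to $0$ and every site of tree $i$ equal to $y_i$.

A \emph{pulse} $(v,c,\theta)$ applies $\Rot(\theta)$ to site $v$ on the subspace where $\sum_w\omega_{vw}n_w=c$, and acts as the identity elsewhere.

\begin{lemma}\label{lem:pulses}
An explicit sequence of pulses, with at most four on each work site and one on each tree site, maps $\ket{0\cdots0}$ to $\sum_y\bra{y}\cC\ket{0\cdots0}\,\ket{\hat y}$.
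\end{lemma}

\begin{proof}
Suppose that $vw$ is an edge of weight 1 and that all other neighbors of $v$ are $0$. If $v$ is $0$, the pulse $(v,1,\pi/2)$ \emph{copies} the bit at $w$ to $v$. If $v$ agrees with $w$, the pulse $(v,1,3\pi/2)$ \emph{erases} $v$. Neither introduces a sign.

We maintain the invariant that just before gate $\ell$, circuit qubit $i$ is held at $\sH_{i,\ell}$ and all other sites are $0$. An uncontrolled gate on qubit $i$ is the pulse $(\sH_{i,\ell},0,\theta)$.

For a controlled gate, first copy the control along the bus. The last bus site also sees the target, with weight 2, so there we use two pulses, with $c=1$ and $c=3$. Together they act exactly when the preceding bus site is $1$, whatever the value of the target. Next apply $(\sH_{i,\ell},2,\theta)$. Then erase the bus in reverse order, again using $c=1$ and $c=3$ at its last site.

If $\ell<L$, copy each $\sH_{i,\ell}$ to $\sH_{i,\ell+1}$ and erase $\sH_{i,\ell}$. If $\ell=L$, copy each $\sH_{i,L}$ through tree $i$, parents before children, and erase $\sH_{i,L}$. A horizontal work site receives at most three pulses and a bus site at most four.
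\end{proof}

\subsection{TC problem generation}\label{sec:gen}

A TC problem is generated from $\cC$, a cost function $E$ on $q$ bits, a large integer $\lambda$ and a small number $\gamma$. Put $F=4\nu$. Moments of the anneal are labeled by $x=u/\gamma$, which decreases with time.

\begin{enumerate}
\item \textbf{Schedule the pulses.} Let $\xi_0=2$. The $p$th pulse $(v,c,\theta)$ of Lemma~\ref{lem:pulses} occupies the interval $[\xi_p,\xi_{p-1}]$, where $\xi_p$ is the largest multiple of $\lambda^{-3}$ such that
\begin{equation}\label{eq:angle}
2\pi\lambda\kappa_0\int_{\xi_p}^{\xi_{p-1}}x^8\,dx\ \ge\ \theta .
\end{equation}

\item \textbf{Set the timers.} Each timer $a$ has a site $v(a)$, a switching point $x_a$ and an integer jump $j_a$. The $p$th pulse gets two timers at its site $v$: one at $\xi_{p-1}$ with jump $2c-\deg v-F$, and one at $\xi_p$ with the opposite jump. Each tree site gets one more timer at $x_a=1/\lambda$, with jump $-F-1$ if it is a root and $-F$ otherwise. The bias of timer $a$ is $\beta_a=\frac4{15}u_a^2$, where $u_a=\gamma x_a$.

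\item \textbf{Place the clusters.} Give each block $8\times8$ cells of $C_s$, with $s=8(L+q)$. The data cluster of its horizontal site consists of the first horizontal qubits of the top row of cells. The data cluster of its vertical site consists of the first vertical qubits of the left column. A site has at most eight timers. The $j$th timer of a horizontal site uses the second vertical qubits in the top three cells of column $j$. The $j$th timer of a vertical site uses the second horizontal qubits in the leftmost three cells of row $j$. Let $H_{\rm cl}$ be the sum of the Hamiltonians~\eqref{eq:clusters} on these disjoint paths, plus $Z_j$ for every unused qubit $j$.

\item \textbf{Couple the clusters.} Define
\begin{equation}\label{eq:V}
D_\infty=F\sum_vn_v+\sum_{\text{edges }vw}\omega_{vw}(n_v-n_w)^2,\qquad
V=\gamma^8\lambda^2\Big(D_\infty+\sum_aj_a\,n_an_{v(a)}\Big).
\end{equation}
Form $\hat E$ from $E$ by reading a linear term $y_i$ at the root of tree $i$, and a product $y_iy_j$ with $i<j$ at the sites $\sV_{j,L+i}$ and $\sH_{j,L+i}$. These lie in trees $i$ and $j$ respectively. By step 3, any two clusters that share a term of $V$ or $\hat E$ are joined by a Chimera coupler, and we implement the term on the two ends of that coupler. A one-cluster term is implemented on any qubit of its cluster.

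\item \textbf{Output} the input (with its additive constant dropped) and the annealing time
\begin{equation}\label{eq:HP}
H_P=H_{\rm cl}+V+\gamma^{10}\hat E,\qquad T=2\pi\lambda\gamma^{-9}.
\end{equation}
\end{enumerate}

If each timer flipped exactly at its switching point, the data clusters would feel the energy $\gamma^8\lambda^2D_x$, where
\begin{equation}\label{eq:Dx}
D_x=D_\infty+\sum_{a:\,x_a>x}j_an_{v(a)} .
\end{equation}
This function is integer valued. During the pulse $(v,c,\theta)$, flipping $v$ from $0$ to $1$ changes $D_x$ by $2(c-\sum_w\omega_{vw}n_w)$. Flipping any other site changes $D_x$ by at least $F-4\ge1$ in absolute value. The only resonant tunneling process is therefore the one that the pulse calls for.

\subsection{Problem class parameters}\label{sec:params}

For a target error $\epsilon\in(0,1)$ we choose
\begin{equation}\label{eq:params}
\lambda=\big\lceil c_1(\nu^2/\epsilon+\|E\|)\big\rceil,\qquad\gamma=\lambda^{-c_2},\qquad R=60\gamma^{-10},
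\end{equation}
where $c_1,c_2$ are sufficiently large absolute integer constants. Within $[1,2]$ a pulse has length at most $1/(\lambda\kappa_0)+\lambda^{-3}$. There are at most $4\nu$ pulses, so for large $c_1$ they all fit in $[1,2]$.

Below, $C$ denotes an absolute constant, independent of $c_1$ and $c_2$, that may change from line to line. We write $A\lesssim B$ for $A\le\lambda^CB$. By taking $c_2$ large, any quantity that is $\lesssim$ a fixed positive power of $\gamma$ can be made smaller than any fixed power of $1/\lambda$. We use this only finitely many times.

As in FCL problems, $R$ governs how weak the couplings between clusters are compared with those inside them. Here that ruggedness separates three time scales. Up to powers of $\lambda$, a timer needs time $\gamma^{-3}$ to tunnel, its crossing lasts for time $\gamma^{-7}$, and a data cluster needs time $\gamma^{-8}$ to tunnel. Each crossing is thus slow for the timer and sudden for the data.

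\subsection{Confirming that the anneal runs the circuit}

Let $\iota(y)$ be the physical state in which the data clusters spell $\hat y$, and all timers and unused qubits have bit value $1$. The string $y$ can be read directly from $\iota(y)$.

\begin{theorem}\label{thm:main}
Given a real circuit $\cC$ with $q$ qubits and $L$ gates, a cost function $E$ on $q$ bits and $\epsilon\in(0,1)$, the TC problem~\eqref{eq:HP} has the following properties.
\begin{enumerate}
\item[(a)] It is an input of precision $R$ on $C_{8(L+q)}$. The numbers $R$ and $T$, and the classical time needed to generate the problem, are polynomial in $q$, $L$, $\|E\|$ and $1/\epsilon$.
\item[(b)] Its ground states are exactly the states $\iota(y)$ for which $y$ minimizes $E$.
\item[(c)] The outcome of the linear anneal of duration $T$ is within total variation distance $\epsilon$ of $\iota(y)$, where $y$ is the measured output of $\cC$.
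\end{enumerate}
\end{theorem}

\begin{proof}
(a) Each $x_a$ is a multiple of $\lambda^{-3}$, so $R\beta_a=16\gamma^{-8}x_a^2$ is an integer. The Ising coefficients of $V+\gamma^{10}\hat E$ are multiples of $\gamma^{10}/4$ and are $\lesssim\gamma^8$. They affect neither the couplers inside clusters nor the unused qubits, so all coefficients stay in $[-1,1]$. The polynomial bounds follow from~\eqref{eq:params}, and~\eqref{eq:angle} needs only rational arithmetic.

(b) The minima of $H_{\rm cl}$ are the states with every data cluster aligned and every timer and unused qubit equal to $1$. Any other state costs at least $2\min_a\beta_a=\frac8{15}\gamma^2/\lambda^2$ more. This exceeds $2\|V+\gamma^{10}\hat E\|\lesssim\gamma^8$, so ground states of $H_P$ minimize $H_{\rm cl}$. On those minima, $H_P$ equals $\gamma^8\lambda^2D_0+\gamma^{10}\hat E$ up to a constant.

In $D_0$ the field coefficient is $F$ at work sites, $-1$ at roots and $0$ at other tree sites. For a root $v$ with work neighbor $w$ we have $(n_v-n_w)^2-n_v\ge-n_w$. Hence
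\[
D_0\ \ge\ (F-1)\sum_{\text{work sites }w}n_w+\sum_{\text{tree edges }vw}(n_v-n_w)^2 .
\]
So $D_0\ge1$ except on the assignments $\hat y$, where $D_0=0$. Since $2\gamma^{2}\|E\|<\lambda^2$, every ground state has the form $\iota(y)$. Finally, $\hat E$ takes the value $E(y)$ on $\iota(y)$.

(c) This is proved in Appendix~\ref{app:anneal}.
\end{proof}

Quantum circuits simulate~\eqref{eq:anneal} in polynomial time by product formulas~\cite{Lloyd96}. The linear anneal on Chimera inputs is therefore polynomially equivalent to the circuit model. The coefficients need not be implemented exactly: errors of size $\delta$ in all of them change the final state by at most $4NT\delta$.

\section{Classical solvers}\label{sec:solvers}

Our competition is every randomized classical algorithm that is given $H_P$ and $T$. This includes SA, QMC, SVMC and HFS. It also includes solvers with hard-coded knowledge of the clusters, which King et al.\ had to set aside.

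A lower bound of this breadth needs an assumption, because ground states can be found in polynomial time if $\mathrm P=\mathrm{NP}$. Call $M=p_1p_2$ a \emph{semiprime} if $p_1<p_2$ are primes. The \emph{factoring assumption} is that no randomized polynomial-time algorithm factors all semiprimes with probability $2/3$.

We connect search problems to cost functions in the usual way. Given a Boolean circuit of AND and NOT gates, take one bit per wire and add up the penalties
\begin{equation}\label{eq:penalty}
\begin{aligned}
&y_ay_b-2(y_a+y_b)y_c+3y_c &&\text{for each gate } y_c=y_a\wedge y_b,\\
&(y_a+y_c-1)^2 &&\text{for each gate } y_c=\neg y_a,\\
&1-y_{\rm out} &&\text{for the output wire.}
\end{aligned}
\end{equation}
Each penalty is zero when its constraint holds and positive otherwise. The zeros of the sum correspond one-to-one to the accepted inputs, and $\|E\|$ is linear in the size of the circuit.

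\section{Optimization}\label{sec:opt}

\subsection{Finding ground states}

A \emph{verifiable search problem} consists of a set of instances and a polynomial-time test for solutions of polynomial length. We assume that every instance in the set has a solution.

\begin{theorem}\label{thm:opt}
Suppose that a bounded-error polynomial-time quantum algorithm solves a verifiable search problem. Then a deterministic polynomial-time algorithm maps each instance of length $k$ to a TC problem with $N,R,T\le\poly(k)$, such that every ground state displays a solution and the linear anneal returns a ground state with probability at least $0.99$.

For the problem of factoring semiprimes, the ground state can be made unique. On these inputs the anneal has $\mathrm{TTS}\le\poly(k)$, and under the factoring assumption no classical solver does.
\end{theorem}

\begin{proof}
Let $E$ be the cost function~\eqref{eq:penalty} of the test, with the instance hard-wired. Let $\cC$ be a real circuit that runs the quantum algorithm, amplified to failure probability $0.005$, and then reversibly computes every wire of the test. Regard $E$ as a function of all the qubits of $\cC$. The output of $\cC$ is a zero of $E$ with probability at least $0.995$, so Theorem~\ref{thm:main} with $\epsilon=0.005$ gives the first claim.

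For a semiprime $M$, the test accepts pairs $(a,b)$ with $1<a<b$ and $ab=M$. Then $E$ has a single zero $y^*$ on the wires of the test. By Shor's algorithm~\cite{Shor}, for any $\delta>0$ a real circuit $A$ of size $\poly(k,1/\delta)$ writes $y^*$ into a register with probability at least $1-\delta$.

We remove the garbage as in Ref.~\cite{BBBV}: run $A$, copy the answer to fresh qubits using controlled $\Rot(\pi/2)$ gates, and run $A^{-1}$. After the copy, the state is within $2\sqrt\delta$ of $A\ket{0\cdots0}\otimes\ket{y^*}$. The final state is therefore within $2\sqrt\delta$ of $\ket{0\cdots0}\ket{y^*}$. Evaluate $E$ on the fresh qubits and add the sum of all other bits. This cost function has a unique zero, and Theorem~\ref{thm:main} applies with small constants $\delta$ and $\epsilon$.

Finally, suppose that a classical solver has time to solution $\tau$ on this input. Repeating it until its output displays a factor takes expected time at most $\poly(k)\,\tau$.
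\end{proof}

The generator uses only $M$ and never learns the ground state. It does know the ground energy, since $\min E=0$, so success is as easy to check as for planted inputs. The reduction works instance by instance, so hardness for random semiprimes carries over to random inputs. If factoring requires time $\exp(k^{\Omega(1)})$, then classical solvers require time $\exp(N^{\Omega(1)})$.

\subsection{The weakest possible assumption}

Theorem~\ref{thm:opt} identifies exactly when the linear anneal has a superpolynomial advantage. Here a \emph{class} is a set of Chimera inputs of finite precision, each supplied with an annealing time, and running times are measured against $N+R+T$.

\begin{corollary}
The following are equivalent.
\begin{enumerate}
\item[(i)] On some class, the linear anneal finds a ground state with probability at least $0.99$ and no randomized polynomial-time classical algorithm finds one with probability $2/3$.
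\item[(ii)] Some verifiable search problem is solvable in bounded-error quantum polynomial time but not in bounded-error classical polynomial time.
\end{enumerate}
\end{corollary}

\begin{proof}
Theorem~\ref{thm:opt} shows that (ii) implies (i). Conversely, take a class as in (i). Given $(H_P,T,\eta)$, where $(H_P,T)$ is in the class and $\eta$ is its ground energy, ask for a state of energy at most $\eta$. This is a verifiable search problem, and a quantum computer solves it by simulating the anneal. If (ii) fails, it has a classical polynomial-time algorithm. There are only $O(NR)$ candidates for $\eta$. Running that algorithm on each of them with a time limit, and keeping the best state found, contradicts (i).
\end{proof}

\section{Sampling}\label{sec:samp}

Transverse-field annealing can sample degenerate ground states very unevenly~\cite{Matsuda,MZK}. King et al.\ found little sign of this on FCL problems. On TC problems the bias can be made provably small, and the advantage in sampling can be separated from any advantage in optimization.

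\begin{theorem}\label{thm:samp}
Given a $k$-bit semiprime $M$ and $0<\epsilon\le1/8$, one can generate in time $\poly(k,1/\epsilon)$ a TC problem with $N,R,T\le\poly(k,1/\epsilon)$ and the following properties.
\begin{enumerate}
\item[(a)] It has four ground states, in four different valleys. Two of them can be written down classically in polynomial time.
\item[(b)] The outcome of the linear anneal is within total variation distance $\epsilon$ of the uniform distribution on ground states, and $\mathrm{TTAV}\le17T$.
\item[(c)] Under the factoring assumption, and for fixed $\epsilon$, no classical solver has polynomial TTAV on these inputs.
\end{enumerate}
\end{theorem}

\begin{proof}
Let the test accept all pairs of $k$-bit integers with $ab=M$. Include among its wires the bits $r_1=[a>b]$ and $r_2=[\min(a,b)>1]$. The accepted pairs are $(1,M)$, $(M,1)$, $(p_1,p_2)$ and $(p_2,p_1)$, and they give the four values of $r=(r_1,r_2)$. The zeros of $E$ are thus the strings $(r,g(r))$, where $g(r)$ lists the remaining wires.

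Shor's algorithm computes $g(r)$ from $r$ with failure probability at most $\delta$. Apply $\Rot(\pi/4)$ to the two qubits holding $r$, and then compute, copy and uncompute as in the proof of Theorem~\ref{thm:opt}. The result is within $4\sqrt\delta$ of
\[
\frac12\sum_r\ket r\ket{g(r)}\ket{0\cdots0}.
\]
Add the bits of the last register to $E$, choose $4\sqrt\delta\le\epsilon/2$, and apply Theorem~\ref{thm:main} with error $\epsilon/2$. This gives four ground states and the total variation bound.

Distinct ground states differ on a whole output tree, so no two are related by a single cluster flip. The two with $r_2=0$ are found by evaluating the test on $(1,M)$ and $(M,1)$. Each ground state occurs with probability at least $1/8$, so the expected number of anneals needed to see all four is at most $8(1+\frac12+\frac13+\frac14)<17$. A solver that visits three valleys has factored $M$.
\end{proof}

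The other sampling metrics of Ref.~\cite{King} are controlled as well. The anneal's exact distribution gives each valley probability at least $\frac14-\epsilon$, so its KL-divergence in the sense of that paper is at most $-\ln(1-4\epsilon)\le8\epsilon$. Each spin-spin expectation is correct to within $2\epsilon$.

\section{Conclusions}\label{sec:concl}

We have constructed cluster inputs on the Chimera graph on which the linear forward anneal executes arbitrary quantum circuits. FCL problems showed a measured advantage over four heuristics on inputs that are classically easy. TC problems give a superpolynomial advantage over all classical algorithms, in both time to solution and time to all valleys, provided that factoring is classically hard.

These are theorems about an ideal device. We report no hardware data and do not raise any measured speedup. We assume coherent evolution and inverse-polynomial control errors, and our polynomials have large degrees that we have not optimized. The annealing time must match the input. The data clusters leave the instantaneous ground state during the pulses, so we do not show that \emph{adiabatic} evolution with a transverse field is universal, and the unconditional adiabatic oracle separation of Ref.~\cite{Zheng} is complementary to ours. TC problems are also synthetic: the anneal succeeds because the input contains a program that prepares its ground state, while the term $\gamma^{10}\hat E$ has almost no effect on the dynamics. Nothing follows for typical spin glasses.

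Two questions remain open. One is whether constant precision suffices, as it does for FCL problems. The other is whether a single forward anneal can be made tolerant of thermal noise.

\appendix

\section{Calculation of the cluster Hamiltonians}\label{app:clusters}

We prove Lemma~\ref{lem:cluster}. At $u=\beta=0$ the doublet is degenerate. All other states of a data cluster lie at least 2 higher. In a timer, flipping qubit 1, 2 or 3 costs $1,5,2$ starting from $\ket{\bar0}$, and $3,3,2$ starting from $\ket{\bar1}$. These flips produce all six excited states.

For small $u$ and $\beta$, the spectral projector $P$ onto the two lowest levels is therefore analytic, and so is the direct rotation~\cite{Kato,BDL}
\[
O=\big(P\Pi+(1-P)(1-\Pi)\big)\big(1-(P-\Pi)^2\big)^{-1/2}.
\]
This matrix is real orthogonal, satisfies $O\Pi O^T=P$, and is the identity at $u=0$. The scalar that we subtract is the mean of the two lowest eigenvalues. The bound $3/4$ follows by continuity.

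Call a matrix power series in $u$ \emph{graded} if its coefficient of $u^j$ connects only strings whose Hamming distance is at most $j$ and has the parity of $j$. Sums and products of graded series are graded. The resolvent expansion shows that $P$ is graded. Hence so are $O$, $O^T(h-u\sum_jX_j)O$ and $O^TZ_jO$.

Consider the doublet blocks of the last two operators for a cluster of $m$ qubits. Their diagonal entries are even in $u$, and their off-diagonal entries are $u^m$ times an even function. This gives the stated forms of $b$ and $d$ and the estimate for $O^TZ_jO$. For a data cluster, $h-u\sum_jX_j$ and $O$ commute with the global spin flip, so the block has no $Z$ component.

The leading coefficients come from degenerate perturbation theory at $\beta=0$~\cite{BDL}. The second-order shifts of the timer states $\ket{\bar0}$ and $\ket{\bar1}$ are
\[
-\big(1+\tfrac15+\tfrac12\big)u^2=-\tfrac{17}{10}u^2,\qquad
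-\big(\tfrac13+\tfrac13+\tfrac12\big)u^2=-\tfrac76u^2 .
\]
Half their difference gives $b_2(0,0)=4/15$.

At order $m$, a path from $\ket{\bar0}$ to $\ket{\bar1}$ flips each qubit once and does not revisit the doublet on the way. The leading off-diagonal entry is then $-u^m\sum(e_1\cdots e_{m-1})^{-1}$, where the sum runs over the $m!$ orders of flipping and the $e_j>0$ are the intermediate excitation energies. For the data cluster this sum defines the positive rational $\kappa_0$. For the timer, an order is determined by its first and last qubits, which must differ, so
\[
d_3(0,0)=\tfrac{17}{10}\cdot\tfrac76-\big(\tfrac13+\tfrac1{15}+\tfrac14\big)=\tfrac43 .
\]
This proves the lemma. After shrinking $u_0$ we may also assume that $u_0<1$ and that, for $0\le u\le u_0$,
\begin{equation}\label{eq:dk}
u^3\le d\le2u^3,\qquad \kappa_0/2\le\kappa(u)\le2\kappa_0 .
\end{equation}

\section{Details of the anneal}\label{app:anneal}

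We prove Theorem~\ref{thm:main}(c) by replacing the true evolution with successively simpler ones. An \emph{error} is a distance between state vectors, up to a global phase. Errors add because all the evolutions are unitary. We use the conventions of Section~\ref{sec:params} and put
\[
u_1=\gamma^{3/8}.
\]

\subsection{Tools}

We use three standard facts. First, changing a generator by $B(t)$ causes error at most $\int\|B\|\,dt$. Second, if a nondegenerate ground state has gap $g$, a perturbation of norm $\eta\le g/4$ moves it by at most $C\eta/g$ and leaves a gap of at least $g/2$.

The third is the adiabatic theorem (Theorem~3 of Ref.~\cite{JRS}). Let $G(t)$ be twice continuously differentiable on $[t_0,t_1]$, with a nondegenerate ground state and gap $g(t)>0$. Evolution under $G$ carries the initial ground state to the final one with error at most
\begin{equation}\label{eq:adiabatic}
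C\left[\frac{\|G'(t_0)\|}{g(t_0)^2}+\frac{\|G'(t_1)\|}{g(t_1)^2}+\int_{t_0}^{t_1}\Big(\frac{\|G''\|}{g^2}+\frac{\|G'\|^2}{g^3}\Big)dt\right].
\end{equation}

We also need an averaging bound, obtained by a familiar integration by parts (compare Ref.~\cite{Burgarth}).

\begin{lemma}\label{lem:avg}
Let $U$ and $U_0$ be the evolutions generated on $[t_0,t_1]$ by the Hermitian operators $G+K$ and $G+K_0$. If $K-K_0=[G,S]$ for a continuously differentiable $S(t)$, then
\[
\|U(t_1)-U_0(t_1)\|\le2\sup\|S\|+\int_{t_0}^{t_1}\Big(\|S'\|+\|S\|\big(\|K\|+\|K_0\|\big)\Big)dt .
\]
\end{lemma}

\begin{proof}
We have $(U^\dagger U_0)'=iU^\dagger[G,S]U_0$ and
\[
(U^\dagger SU_0)'=U^\dagger\big(i[G,S]+S'+iKS-iSK_0\big)U_0 .
\]
Subtract the two identities and integrate.
\end{proof}

\subsection{The early anneal}

Dropping $\gamma^{10}\hat E$ for the whole anneal causes error at most $T\gamma^{10}\|E\|\lesssim\gamma$. The unused qubits are decoupled and have constant gaps. By~\eqref{eq:adiabatic} they end in $\ket1$ with total error at most $CN/T\lesssim\gamma^9$, and we ignore them from now on.

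Each isolated cluster has gap at least $\Gamma^8/C$. For $u\le u_0$ this follows from Lemma~\ref{lem:cluster} and~\eqref{eq:dk}. For $u\ge u_0$ the ground state is nondegenerate by the Perron--Frobenius theorem, and compactness in $(\Gamma,\beta)$ gives a constant gap.

Since $\|V\|\lesssim\gamma^8$ and $u_1^8=\gamma^3$, the full Hamiltonian also has gap at least $\Gamma^8/C$ while $u\ge u_1$. It is linear in $t$, with derivative $\lesssim1/T$. By~\eqref{eq:adiabatic}, the state at $u=u_1$ is its ground state up to an error
\[
\lesssim T^{-1}u_1^{-23}\lesssim\gamma^{9-69/8}=\gamma^{3/8}.
\]
That ground state is within $C\|V\|/u_1^8\lesssim\gamma^5$ of the product of the cluster ground states. We continue from this product state.

\subsection{Restriction to the doublets}

For the rest of the anneal we use $-u$ as the time variable, and primes denote derivatives in $u$. Since $1-\Gamma=(1+u)^{-1}$ and $|dt|=T(1+u)^{-2}|du|$, the generator is
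\[
f(u)\Big(H_{\rm cl}+V-u\sum_jX_j\Big),\qquad f(u)=T(1+u)^{-3}.
\]
Pass to the moving frame $\cO(u)$ given by the tensor product of the rotations of Lemma~\ref{lem:cluster}. At $u=0$ this is the original frame. The motion of the frame adds a term of norm at most $C\nu$ to the generator, and dropping it causes error $C\nu u_1\lesssim\gamma^{3/8}$.

Up to a scalar, the generator is now $f\tilde G+f\tilde V$. Here $\tilde G$ is the sum of the block-diagonal cluster Hamiltonians of Lemma~\ref{lem:cluster}, and $\tilde V=\cO^TV\cO$. Let $\Pi$ now project onto the states with every cluster in its doublet, and let $\Pi^\perp=1-\Pi$. The doublet blocks have total norm $\lesssim u_1^2$. So $\tilde G\le1/8$ on the range of $\Pi$, and $\tilde G\ge5/8$ on the range of $\Pi^\perp$.

For any block-off-diagonal $B$, the equation $[\tilde G,S]=B$ therefore has the unique block-off-diagonal solution
\[
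S=\int_0^\infty\Big(e^{-\tau\tilde G}\,\Pi^\perp B\Pi\,e^{\tau\tilde G}-e^{\tau\tilde G}\,\Pi B\Pi^\perp e^{-\tau\tilde G}\Big)d\tau,\qquad\|S\|\le2\|B\| .
\]
Take $B$ to be the block-off-diagonal part of $\tilde V$, so that $\|S\|\lesssim\gamma^8$. Differentiation gives $[\tilde G,S']=B'-[\tilde G',S]$, so $\|S'\|\lesssim\gamma^8$ too. Apply Lemma~\ref{lem:avg} with $G=f\tilde G$, $K=f\tilde V$ and $K_0=f(\tilde V-B)$. It removes $B$ with error $\lesssim\gamma^8+T\gamma^{16}\lesssim\gamma^7$, after which the state stays in the range of $\Pi$.

Every Pauli term of $V$ involves at most one qubit from each cluster. By the last claim of Lemma~\ref{lem:cluster}, $\Pi\tilde V\Pi$ differs by $\lesssim\gamma^8u^2$ from the expression~\eqref{eq:V} read as an operator on the doublets. This replacement causes error
\[
\lesssim T\gamma^8u_1^3\lesssim\gamma^{-1+9/8}=\gamma^{1/8}.
\]
We are left with one qubit per cluster and the generator
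\begin{equation}\label{eq:doublet}
f\Big[\sum_a(b_aZ_a-d_aX_a)+\sum_an_aW_a+H_{\rm d}\Big],
\end{equation}
where
\[
W_a=\gamma^8\lambda^2j_an_{v(a)},\qquad H_{\rm d}=\gamma^8\lambda^2D_\infty-\kappa(u)u^8\sum_vX_v .
\]
At $u=u_1$ each data qubit is in $\ket+$, and each timer is in the ground state of $b_aZ_a-d_aX_a$.

\subsection{Elimination of the timers}

\subsubsection{The gap of a timer}

Recall that the switching points satisfy $\gamma/\lambda\le u_a\le2\gamma$. Lemma~\ref{lem:cluster} gives
\[
\big|b_a-\tfrac4{15}(u_a^2-u^2)\big|\le C(u+u_a)^4 .
\]
Suppose that $|u-u_a|\ge\gamma^2$. Then $(u+u_a)^3/|u-u_a|$ is at most $C\gamma$ if $u\le4\gamma$, and at most $Cu_1^2$ otherwise. Consequently
\begin{equation}\label{eq:b}
|u-u_a|\ge\gamma^2\quad\Longrightarrow\quad
\operatorname{sgn}b_a=\operatorname{sgn}(u_a-u),\qquad|b_a|\ge\tfrac15|u-u_a|(u+u_a).
\end{equation}

Write $b_a=-r_a\cos\vartheta_a$ and $d_a=r_a\sin\vartheta_a$, with $r_a>0$ and $\vartheta_a\in[0,\pi]$. Let $\bar u=\max(u,\gamma)$. If $u\ge u_a/2$, then $r_a\ge u^3\gtrsim\bar u^3$ by~\eqref{eq:dk}. If $u<u_a/2$, then $\bar u=\gamma$ and~\eqref{eq:b} gives $r_a\gtrsim\gamma^2$. The first derivatives of $b_a$ and $d_a$ are at most $C\bar u$ in size, and the second derivatives are at most $C$. Differentiating $r_ae^{i\vartheta_a}=-b_a+id_a$ and its logarithm, we obtain on all of $[0,u_1]$
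\begin{equation}\label{eq:r}
r_a^{-1}\lesssim\bar u^{-3},\qquad|r_a'|\lesssim\bar u,\qquad|\vartheta_a'|\lesssim\bar u^{-2},\qquad|\vartheta_a''|\lesssim\bar u^{-4}.
\end{equation}

\subsubsection{Timers stay in their ground states}

Pass to the moving frame $\prod_ae^{-i\vartheta_aY_a/2}$. In it, $b_aZ_a-d_aX_a$ becomes $-r_aZ_a$, and $Z_a$ becomes $\cos\vartheta_aZ_a-\sin\vartheta_aX_a$. Including the motion of the frame, the generator~\eqref{eq:doublet} becomes $G+K$ with $K=K_0+\sum_aB_a$, where
\[
G=-f\sum_ar_aZ_a,\qquad
K_0=f\Big[H_{\rm d}+\sum_a\tfrac12(1-\cos\vartheta_aZ_a)W_a\Big],\qquad
B_a=\tfrac12\vartheta_a'Y_a+\tfrac12f\sin\vartheta_aX_aW_a .
\]
The operator $B_a$ anticommutes with $Z_a$ and commutes with the $Z$ operators of the other timers. Hence
\[
S=-\sum_a\frac{Z_aB_a}{2fr_a}\qquad\text{satisfies}\qquad[G,S]=\sum_aB_a .
\]
From~\eqref{eq:r}, $\|W_a\|\lesssim\gamma^8$ and $\bar u\ge\gamma$ we get
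\begin{align*}
\|S\|&\lesssim\gamma^9\bar u^{-5}+\gamma^8\bar u^{-3}\lesssim\gamma^7\bar u^{-3},\\
\|S'\|&\lesssim\gamma^9\bar u^{-7}+\gamma^8\bar u^{-5},\\
\|K\|+\|K_0\|&\lesssim\bar u^{-2}+\gamma^{-9}\bar u^8 .
\end{align*}
For $p\ge2$ we have $\int_0^{u_1}\bar u^{-p}\,du\le2\gamma^{1-p}$. Lemma~\ref{lem:avg} therefore removes $\sum_aB_a$ with error
\[
\lesssim\gamma^4+\gamma^3+\gamma^{-2}u_1^6\lesssim\gamma^{1/4}.
\]
Under $G+K_0$ every $Z_a$ keeps its initial value $+1$. Since $\vartheta_a=\pi$ at $u=0$, every timer ends in $\ket{\bar1}$ in the original frame. The data qubits evolve on their own, under
\[
f\Big[H_{\rm d}+\sum_a\tfrac12(1-\cos\vartheta_a)W_a\Big].
\]

\subsubsection{Timers switch sharply}

We replace $\frac12(1-\cos\vartheta_a)$ by the indicator of $u<u_a$. Where $|u-u_a|<\gamma^2$, the difference is at most 1. Elsewhere, by~\eqref{eq:b} and~\eqref{eq:dk}, it is at most
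\[
\sin^2\vartheta_a\le\frac{d_a^2}{b_a^2}\le\frac{100\,(u+u_a)^4}{(u-u_a)^2}.
\]
The integral of the difference is thus at most $C\gamma^2$ over $[0,4\gamma]$, and at most $Cu_1^3$ over $[4\gamma,u_1]$. The replacement causes error $\lesssim T\gamma^8(\gamma^2+u_1^3)\lesssim\gamma^{1/8}$.

In terms of $x=u/\gamma$, which falls from $\gamma^{-5/8}$ to $0$, the data qubits now start in $\ket+^{\otimes\nu}$ and evolve under
\begin{equation}\label{eq:data}
\mathcal M(x)=\frac{2\pi\lambda}{(1+\gamma x)^3}\Big[\lambda^2D_x-\kappa(\gamma x)\,x^8\sum_vX_v\Big].
\end{equation}
The total error so far is $\lesssim\gamma^{1/8}$.

\subsection{Evolution of the data}

\subsubsection{Initialization}

For $x\ge2$ we have $D_x=D_\infty$. Without the edge terms of $D_\infty$, the bracket in~\eqref{eq:data} describes independent qubits with gap $(\lambda^4F^2+4\kappa^2x^{16})^{1/2}$. The edge terms are positive semidefinite, with norm at most $2\nu\lambda^2=\lambda^2F/2$. They reduce the gap by at most half, so $\mathcal M$ has gap at least $\lambda x^8/C$.

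Since $\gamma x\le u_1$ and $\gamma\lambda^2\|D_\infty\|\le1$, the first two $x$-derivatives of $\mathcal M$ have norms at most $C\lambda\nu x^7$ and $C\lambda\nu x^6$. By~\eqref{eq:adiabatic}, the ground state is followed down to $x=2$ with error at most $C\nu^2/\lambda$.

At $x=\gamma^{-5/8}$ the transverse term dominates, and the ground state differs from $\ket+^{\otimes\nu}$ by $\lesssim\gamma^5$. At $x=2$ the term $\lambda^2D_\infty$ dominates, and the ground state is within $C\nu/\lambda^2$ of $\ket{0\cdots0}$. We continue from $\ket{0\cdots0}$.

\subsubsection{Pulses}

For $x\le2$, replace $(1+\gamma x)^{-3}$ by $1$ and $\kappa(\gamma x)$ by $\kappa_0$, with error $\lesssim\gamma$. The generator becomes $G+K$ with
\[
G=2\pi\lambda^3D_x,\qquad K=-2\pi\lambda\kappa_0x^8\sum_vX_v .
\]
The switching points divide $[1/\lambda,2]$ into at most $4\nu+1$ intervals, on each of which $D_x$ is a fixed function $D$. On such an interval, let $K_0$ be the part of $K$ that connects basis states with equal values of $D$.

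Define $S_v$ by $\bra zS_v\ket{z'}=1/(D(z)-D(z'))$ when $z$ and $z'$ differ only at $v$ and $D(z)\ne D(z')$, with all other entries zero. Since $D$ is integer valued, $\|S_v\|\le1$. The operator $S=-\kappa_0x^8\lambda^{-2}\sum_vS_v$ satisfies $[G,S]=K-K_0$. Both $S$ and its derivative have norm at most $C\nu/\lambda^2$, and $\|K\|+\|K_0\|\le C\lambda\nu$. Summed over all the intervals, Lemma~\ref{lem:avg} replaces $K$ by $K_0$ with error at most $C\nu^2/\lambda$.

By the remark after~\eqref{eq:Dx}, on the interval of the pulse $(v,c,\theta)$ we have
\[
K_0=-2\pi\lambda\kappa_0x^8X_vP_{v,c},
\]
where $P_{v,c}$ projects onto $\sum_w\omega_{vw}n_w=c$. This operator commutes with $G$. The length of the interval is a multiple of $\lambda^{-3}$ and $D$ is integer valued, so $G$ contributes the identity. The evolution across the interval is therefore $\exp(i\tilde\theta X_vP_{v,c})$, where $\tilde\theta$ is the left side of~\eqref{eq:angle}. By the choice of $\xi_p$ we have $|\tilde\theta-\theta|\le C/\lambda^2$. Replacing every $\tilde\theta$ by $\theta$ causes error at most $C\nu/\lambda^2$.

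Let $\Phi=\mathrm{diag}(1,i)^{\otimes\nu}$. Then $\Phi^\dagger\exp(i\theta X_vP_{v,c})\Phi$ is exactly the pulse $(v,c,\theta)$, and $\Phi$ fixes $\ket{0\cdots0}$. By Lemma~\ref{lem:pulses}, the state after the last pulse is
\begin{equation}\label{eq:final}
\Phi\sum_y\bra y\cC\ket{0\cdots0}\,\ket{\hat y}.
\end{equation}

\subsubsection{Readout}

Between the last pulse and $x=1/\lambda$ we have $D_x=D_\infty$. No flip is resonant, so $K_0=0$. On $[0,1/\lambda]$ we drop $K$ outright, with error at most $C\lambda\nu\int_0^{1/\lambda}x^8\,dx\le C\nu/\lambda^8$. The evolution after~\eqref{eq:final} is then diagonal, as is $\Phi$, and neither affects the measurement.

The simplified evolution thus returns $\iota(y)$ with probability $|\bra y\cC\ket{0\cdots0}|^2$. Collecting all the errors, its final state differs from that of the true anneal by at most
\[
C\nu^2/\lambda+\lambda^C\gamma^{1/8}.
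\]
By~\eqref{eq:params}, each term is at most $\epsilon/2$ when $c_1$ and $c_2$ are large enough. The total variation distance between the measurement outcomes of two unit vectors is at most the distance between the vectors. This proves Theorem~\ref{thm:main}(c). \qed

\end{document}
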